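\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\FR}{\bar{\mathcal F}}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\loc}{loc}

\title[A short proof of sharp nonuniformly elliptic Schauder estimates]{A short proof of the sharp\\ nonuniformly elliptic Schauder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49N60, 35J60}
\keywords{Regularity, Schauder estimates, Nonuniform ellipticity}

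\begin{document}

\begin{abstract}
We prove the Schauder theorem of De Filippis and Mingione, in the full range $q/p<1+\alpha/n$, by comparing difference quotients with steps $h$ and $2h$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This paper gives an elementary reduction of the sharp nonuniformly elliptic Schauder theorem to the classical, uniformly elliptic one. The model to keep in mind is
\begin{equation}\label{model}
w\mapsto\int_\Omega \mathfrak c(x)G(Dw)\dx\,,\qquad 1\le \mathfrak c(\cdot)\in C^{0,\alpha}(\Omega)\,,
\end{equation}
where the eigenvalues of $\partial_{zz}G(z)$ lie between multiples of $|z|^{p-2}$ and $|z|^{q-2}$ for large $|z|$. Their ratio can grow like $|z|^{q-p}$, and one asks how much growth is compatible with H\"older continuity of the gradient of minima.

For $p=q$ gradient H\"older continuity is due to Giaquinta \& Giusti \cite{GG}, Manfredi \cite{Man} and Lieberman \cite{Lie}. For $p<q$, Marcellini \cite{Ma91} obtained gradient bounds when the coefficients are differentiable. H\"older coefficients were first treated in this generality by De Filippis \& Mingione \cite{DM23}, who then reached in \cite{DM25} the range
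\begin{equation}\label{pq}
\frac qp<1+\frac\alpha n\,.
\end{equation}
By the examples in \cite{ELM,FMM}, the right-hand side of \eqref{pq} cannot be increased.

The difficulty lies in the Lipschitz estimate. In \cite{DM25} one first shows that $Du$ is integrable to every power, using the boundedness theorem of Hirsch \& Sch\"affner \cite{HS} and an iteration in Besov spaces. One then derives a fractional Caccioppoli inequality from the estimates of Bella \& Sch\"affner \cite{BS} for frozen problems, and concludes by a De Giorgi iteration with nonlinear potentials. The later accounts \cite{DF,DMs} describe the same route, and we know of no other. The proof below needs none of these tools, and no result from \cite{DM23,DM25}. Its a priori estimate uses one test function, H\"older's inequality and a geometric series, and is the same for all $p>1$ and $n\ge2$. Apart from textbook facts, the only result we quote is the case $p=q$, stated as Theorem \ref{classical}.

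\subsection{Results}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set. Fix $1<p\le q$, $\alpha\in(0,1]$ and $0\le\mu\le1\le L$, and write $H_\mu(z):=|z|^2+\mu^2$. We study
\[
\FF(w,\Omega):=\int_\Omega F(x,Dw)\dx
\]
under the hypotheses of \cite{DM25}. Thus $F\colon\Omega\times\R^n\to\R$ is a Carath\'eodory function with
\begin{equation}\label{assf}
\begin{cases}
\,F(x,\cdot)\in C^2(\R^n\setminus\{0\})\cap C^1(\R^n)\\[1mm]
\,H_\mu(z)^{p/2}\le F(x,z)\le LH_\mu(z)^{q/2}+LH_\mu(z)^{p/2}\\[1mm]
\,H_\mu(z)^{(p-2)/2}|\xi|^2\le\partial_{zz}F(x,z)\xi\cdot\xi\\[1mm]
\,|\partial_{zz}F(x,z)|\le LH_\mu(z)^{(q-2)/2}+LH_\mu(z)^{(p-2)/2}\\[1mm]
\,|\partial_zF(x,z)-\partial_zF(y,z)|\le L|x-y|^\alpha\big[H_\mu(z)^{(q-1)/2}+H_\mu(z)^{(p-1)/2}\big]
\end{cases}
\end{equation}
for $x,y\in\Omega$ and $z,\xi\in\R^n$, where $z\ne0$ in the third and fourth lines. Given a ball $B\Subset\Omega$ and $w\in W^{1,p}(B)$, the Lebesgue-Serrin-Marcellini relaxation \cite{Ma86} of $\FF$ is
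\[
\FR(w,B):=\inf\Big\{\liminf_{j}\FF(w_j,B)\,\colon\,\{w_j\}\subset W^{1,q}(B),\ w_j\rightharpoonup w\text{ in }W^{1,p}(B)\Big\}\,.
\]
The functional $\FF(\cdot,B)$ is convex and, by Fatou's lemma, lower semicontinuous on $W^{1,p}(B)$. Hence it is weakly lower semicontinuous, and
\begin{equation}\label{order}
\int_B|Dw|^p\dx\le\FF(w,B)\le\FR(w,B)\,.
\end{equation}

\begin{definition}\label{defmin}
Let $u\in W^{1,p}_{\loc}(\Omega)$. We call $u$ a minimizer of $\FF$ if, on each ball $B\Subset\Omega$, the energy $\FF(u,B)$ is finite and is the least value of $\FF(\cdot,B)$ on $u+W^{1,1}_0(B)$. We call $u$ a minimizer of $\FR$ if, on each such ball, $\FR(u,B)$ is finite and is the least value of $\FR(\cdot,B)$ on $u+W^{1,p}_0(B)$.
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{pq} and \eqref{assf}. Then $\FF$ and $\FR$ have the same minimizers. Let $u$ be one of them, let $B_\rr\Subset\Omega$ be a ball with $\rr\le1$, and let $\theta\in(0,1)$.
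\begin{itemize}
\item (Lipschitz) For every $\bb>\alpha/[\alpha p-n(q-p)]$ there is $c\equiv c(n,p,q,\alpha,L,\bb)$ such that
\begin{equation}\label{m1}
\|Du\|_{L^\infty(B_{\rr/2})}\le c\rr^{-n\bb}\FR(u,B_\rr)^{\bb}+c\,.
\end{equation}
\item (Degenerate Schauder) There are $\alpha_*\in(0,1)$ and $c\ge1$, depending only on $n$, $p$, $q$, $\alpha$, $L$, $\theta$, $\rr$ and $\FR(u,B_\rr)$, such that
\begin{equation}\label{m2}
[Du]_{0,\alpha_*;B_{\theta\rr}}\le c\,.
\end{equation}
\item (Schauder) If $\mu>0$, $\alpha<1$ and $\partial_{zz}F$ is continuous, then
\begin{equation}\label{m3}
[Du]_{0,\alpha;B_{\theta\rr}}\le c_*\,.
\end{equation}
Here $c_*$ depends on the same quantities, on $\mu$, and on the modulus of continuity of $\partial_{zz}F$ on compact subsets of $\overline{B_\rr}\times\R^n$.
\end{itemize}
\end{theorem}

Taking $\bb=1+\alpha/[\alpha p-n(q-p)]$ gives all of \cite[Theorem 1]{DM25}. Two further facts come out of the proof. The exponent $\bb$ is explicit, and the vanishing of the Lavrentiev gap, which is a hypothesis in \cite[Corollary 1]{DM25}, holds automatically.

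\subsection{Plan of the proof and its sources}
Suppose that $|Du|$ has a large maximum $M$. Dividing $u$ by $M$ gives a solution $v$, with $|Dv|\le1$, of an equation whose monotonicity constant is $1$ and whose growth and H\"older constants are $\Lambda\approx M^{q-p}$. The difference quotients $v_h$ in a fixed direction $e$ satisfy
\[
v_h(x)+v_h(x+he)=2v_{2h}(x)\,.
\]
Therefore \emph{the set where $v_h$ exceeds $\sup v_{2h}$ is disjoint from its translate by $he$}. A function supported in such a set obeys a Poincar\'e inequality with constant $h$. This gain cancels the factor $1/h$ that is lost in taking difference quotients of the equation, and leads to
\[
\sup v_h\le\sup v_{2h}+c\,(\Lambda h^\alpha)^{1/\max\{p,2\}}\log(1/h)\,.
\]
Lemma \ref{halving} is the localized form of this inequality. Summing over dyadic steps, we find that the maximal slope is still visible at the scale $r\approx\Lambda^{-1/\beta}$, for any $\beta<\alpha$. Hence
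\[
\int|Du|^p\dx\gtrsim M^pr^n\approx M^{p-n(q-p)/\beta}\,.
\]
The last exponent is positive for some $\beta<\alpha$ exactly when \eqref{pq} holds, and then $M$ is bounded. This is the content of Section \ref{seclip}. The other sections supply the approximation and the passage from Lipschitz to H\"older estimates.

Several ingredients have a history. Powers of finite differences are used as test functions in the higher integrability step of \cite{DM25}, which draws on \cite{BLS,Dom}; this is the closest earlier argument. Comparing the steps $h$ and $2h$ and summing is the mechanism of Marchaud's inequality \cite{Mar}. Maximizing increments with a localizing penalty is borrowed from the method of Ishii \& Lions \cite{IL}, and rescaling at a weighted maximum of the gradient is a familiar device, see \cite{Sch}. What we believe to be new is the truncation of $v_h$ at the level $\sup v_{2h}$, together with the use of the resulting disjointness in the energy estimate.

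We claim no novelty for the auxiliary steps. Modifying an integrand for large gradients is standard, and Section \ref{secsch} is Campanato's method \cite{Cam,GG}. Section \ref{secrel} is a variant of the mollification argument of Zhikov \cite{Zh} and Esposito, Leonetti \& Mingione \cite{ELM}, with a supporting hyperplane in place of a structure condition. For related uses of convexity, and for general results excluding the Lavrentiev phenomenon, see \cite{BBCLM,Ha,HO}.

\section{Preliminaries}

\subsection{Notation}
The letter $c$ stands for a constant $c\ge1$ that may change from line to line. We write $B_r(x_0)$, or $B_r$, for an open ball, and $\BB_r:=B_r(0)$. Balls written without a center in the same formula are concentric. The average of $g$ on $B$ is $(g)_B=\fint_Bg\dx$, its $\gamma$-H\"older seminorm is $[g]_{0,\gamma;B}$, and $t_+:=\max\{t,0\}$. Throughout,
\[
A:=\partial_zF\,,\qquad d:=\max\{p,2\}\,.
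\]

\subsection{Basic inequalities}\label{secbasic}
We replace $F(x,z)$ by $F(x,z)-F(x,0)+2L$, which is not smaller. This leaves $A$ unchanged and adds the same constant to $\FF(\cdot,B)$ and $\FR(\cdot,B)$, so it does not affect minimizers. It does not affect the estimates either: we shall prove them in terms of an upper bound for $\int_{B_\rr}|Du|^p\dx$, and then use \eqref{order} for the original integrand. From now on $F(\cdot,0)$ is constant, and \eqref{assf}$_2$ is used only through the first line of
\begin{equation}\label{FF}
\begin{cases}
\,|z|^p\le F(x,z)\le\tilde L(1+|z|)^q\\[1mm]
\,|F(x,z)-F(y,z)|\le\tilde L|x-y|^\alpha(1+|z|)^q\,.
\end{cases}
\end{equation}
Here $\tilde L\equiv\tilde L(p,q,L)\ge1$, and the second line follows by integrating \eqref{assf}$_5$ from $0$ to $z$. After enlarging $\tilde L$ we also have
\begin{equation}\label{AA}
\begin{cases}
\,|A(x,z)|\le\tilde L(1+|z|)^{q-1}\\[1mm]
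\,|A(x,z)-A(y,z)|\le\tilde L|x-y|^\alpha(1+|z|)^{q-1}\\[1mm]
\,(1+|z_0|+|z_1|)^{p-d}|z_1-z_0|^d\le\tilde L\,(A(x,z_1)-A(x,z_0))\cdot(z_1-z_0)\,.
\end{cases}
\end{equation}
The second line is immediate from \eqref{assf}$_5$. For the third, let $z_0\ne z_1$ and $z_t:=z_0+t(z_1-z_0)$. Since $z_t$ vanishes for at most one $t$ and $A(x,\cdot)$ is continuous, \eqref{assf}$_3$ gives
\[
(A(x,z_1)-A(x,z_0))\cdot(z_1-z_0)\ge|z_1-z_0|^2\int_0^1H_\mu(z_t)^{(p-2)/2}\dt\,.
\]
If $p<2$, use $H_\mu(z_t)\le(1+|z_0|+|z_1|)^2$. If $p\ge2$, use that $|z_t|\ge|z_1-z_0|/4$ outside an interval of length at most $1/2$. In particular $F(x,\cdot)$ is strictly convex. So $A(x,z)\cdot\xi\le F(x,z+\xi)$ for all $\xi$, and maximizing over $|\xi|=1+|z|$ gives \eqref{AA}$_1$.

\subsection{The uniformly elliptic case}
The following classical result is due to Manfredi \cite{Man} and Lieberman \cite[Theorem 1.7]{Lie}. A recent complete proof, with this dependence of the constants, is in \cite[Theorem 1.1]{Ant}.

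\begin{theorem}\label{classical}
Let $\rr\le1$, $0\le\mu\le1\le L_0$, and let $A_0\colon\overline{B_\rr}\times\R^n\to\R^n$ be continuous, of class $C^1$ in $z$ for $z\ne0$, and such that
\begin{equation}\label{unif}
\begin{cases}
\,H_\mu(z)^{(p-2)/2}|\xi|^2\le\partial_zA_0(x,z)\xi\cdot\xi\,,\qquad|\partial_zA_0(x,z)|\le L_0H_\mu(z)^{(p-2)/2}\\[1mm]
\,|A_0(x,z)|\le L_0(1+|z|)^{p-1}\\[1mm]
\,|A_0(x,z)-A_0(y,z)|\le L_0|x-y|^\alpha(1+|z|)^{p-1}\,.
\end{cases}
\end{equation}
There is $\alpha_*\equiv\alpha_*(n,p,\alpha,L_0)\in(0,1)$ such that every weak solution $v\in W^{1,p}(B_\rr)$ of $\diver A_0(x,Dv)=0$ belongs to $C^{1,\alpha_*}_{\loc}(B_\rr)$. For $\theta\in(0,1)$, the seminorm $[Dv]_{0,\alpha_*;B_{\theta\rr}}$ is bounded in terms of $n,p,\alpha,L_0,\theta,\rr$ and an upper bound for $\|Dv\|_{L^p(B_\rr)}$.
\end{theorem}

We shall apply it to the following modification of $F$.

\begin{lemma}\label{trunc}
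For every $M\ge1$ there is a continuous integrand $F_M$, convex and $C^1$ in $z$, with the following properties, where $A_M:=\partial_zF_M$ and $c\equiv c(n,p,q,L)$.
\begin{itemize}
\item[(i)] $F_M=F$ and $A_M=A$ for $|z|\le M$, and $|z|^p\le F_M(x,z)\le cM^{q-p}(1+|z|)^p$ for all $z$.
\item[(ii)] $A_M$ satisfies \eqref{AA} with $c$ in place of $\tilde L$.
\item[(iii)] $A_M$ satisfies \eqref{unif} with $L_0=cM^{q-p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. With $K\ge1$ to be chosen, let $F_M:=G_1+KG_2$, where
\[
G_1(x,z):=\zeta\Big(\frac{|z|}{2M}\Big)F(x,z)\,,\qquad G_2(z):=M^{q-p}\int_0^{|z|}\Big[1-\zeta\Big(\frac tM\Big)\Big]t^{p-1}\dt\,.
\]
Then $G_1=F$ for $|z|\le2M$ and $G_1=0$ for $|z|\ge4M$. The function $G_2$ is smooth, convex and non-negative, and vanishes for $|z|\le M$. By \eqref{FF}$_1$, \eqref{AA}$_1$ and \eqref{assf}$_4$,
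\begin{equation}\label{upper}
|\partial_z^kG_1|+|\partial_z^kG_2|\le cM^{q-p}|z|^{p-k}\le c|z|^{q-k}\qquad\text{for }|z|\ge M,\ k=0,1,2\,.
\end{equation}
For $|z|\ge2M$ we have $G_2\ge M^{q-p}|z|^p/c$ and $\partial_{zz}G_2\,\xi\cdot\xi\ge M^{q-p}|z|^{p-2}|\xi|^2/c$. Hence we can fix $K\equiv K(n,p,q,L)$ so that $F_M\ge|z|^p$ and $F_M$ satisfies \eqref{assf}$_3$ in this region. For $|z|\le2M$ both inequalities are inherited from $F$. As in Section \ref{secbasic}, it follows that $A_M$ satisfies \eqref{AA}$_3$.

Next, $A_M(x,z)-A_M(y,z)$ vanishes for $|z|\ge4M$. For $|z|\le4M$ its norm is at most $c|x-y|^\alpha(1+|z|)^{q-1}$, by \eqref{FF}$_2$ and \eqref{AA}$_2$. The remaining upper bounds come from \eqref{upper} when $|z|\ge M$, and from those for $F$ when $|z|\le M$. To pass from the exponent $q$ to the exponent $p$ in (i) and (iii), use $H_\mu(z)^{(q-p)/2}\le(1+|z|)^{q-p}\le cM^{q-p}$ for $|z|\le4M$.
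\end{proof}

\section{Conditional Schauder estimates}\label{secsch}

In the non-degenerate case, any H\"older exponent for $Du$ improves to $\alpha$ by linearization.

\begin{proposition}\label{schauder}
Assume \eqref{assf} with $\mu>0$, $\alpha<1$ and $\partial_zA$ continuous. Let $u$ be a weak solution of $\diver A(x,Du)=0$ in $B_R\Subset\Omega$ such that $\|Du\|_{L^\infty(B_R)}+[Du]_{0,\alpha_*;B_R}\le M$ for some $\alpha_*\in(0,1)$. Let $\omega$ be a non-decreasing modulus of continuity of $\partial_zA$ on $\overline{B_R}\times\overline{\BB_M}$. Then, for $R'<R$,
\[
[Du]_{0,\alpha;B_{R'}}\le c(n,p,q,\alpha,L,\mu,M,\alpha_*,\omega,R-R')\,.
\]
\end{proposition}

\begin{proof}
Consider balls $B_r\equiv B_r(x_0)$ with $x_0\in B_{R'}$ and $r\le R-R'$, and set
\[
\xi:=(Du)_{B_r}\,,\qquad \mathbb A:=\partial_zA(x_0,\xi)\,,\qquad E(r):=\Big(\fint_{B_r}|Du-\xi|^2\dx\Big)^{1/2}.
\]
Conditions \eqref{assf}$_{3,4}$ extend to $z=0$ by continuity, so the symmetric matrix $\mathbb A$ has eigenvalues in $[1/c,c]$. The equation reads $\diver(\mathbb ADu)=-\diver g$, where
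\[
g:=A(x,Du)-A(x_0,\xi)-\mathbb A(Du-\xi)\,,\qquad|g|\le cr^\alpha+\omega(2Mr^{\alpha_*})|Du-\xi|\ \text{ on }B_r\,.
\]
Let $v\in u+W^{1,2}_0(B_r)$ solve $\diver(\mathbb ADv)=0$. Testing with $u-v$ gives $\|Du-Dv\|_{L^2(B_r)}\le c\|g\|_{L^2(B_r)}$. The interior estimate for constant coefficients gives $r^2\sup_{B_{r/2}}|D^2v|^2\le c\fint_{B_r}|Dv-\xi|^2\dx$. Therefore, for $\tau\in(0,1/2]$,
\[
E(\tau r)\le c\tau E(r)+c\tau^{-n/2}\big[r^\alpha+\omega(2Mr^{\alpha_*})E(r)\big]\,.
\]
As $\alpha<1$, we can fix $\tau$ with $c\tau\le\tau^\alpha/4$, and then $r_0\le R-R'$ with $c\tau^{-n/2}\omega(2Mr_0^{\alpha_*})\le\tau^\alpha/4$. The function $\Psi(r):=r^{-\alpha}E(r)$ then satisfies $\Psi(\tau r)\le\Psi(r)/2+c$ for $r\le r_0$, and $\Psi\le2M(\tau r_0)^{-\alpha}$ on $[\tau r_0,r_0]$. So $\Psi\le c$ on $(0,r_0]$, uniformly in $x_0$. Campanato's characterization of H\"older continuity \cite[Chapter 2]{Giu} completes the proof.
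\end{proof}

\section{The relaxed functional}\label{secrel}

\begin{lemma}\label{nogap}
Assume \eqref{pq} and \eqref{assf}. Let $B\Subset B'\Subset\Omega$ be balls, and let $w\in W^{1,p}(B')$ satisfy $\FF(w,B')<\infty$. Then the standard mollifications $w_\eps:=w*\phi_\eps$ satisfy $\FF(w_\eps,B)\to\FF(w,B)$ as $\eps\to0$. In particular, $\FR(w,B)=\FF(w,B)$.
\end{lemma}

\begin{proof}
Let $\eps<\min\{1,\dist(B,\partial B')\}$ and $N:=1+|Dw|*\phi_\eps$. Fix $x\in B$ and put $z:=Dw_\eps(x)$, so that $1+|z|\le N(x)$. For a.e.\ $y\in B_\eps(x)$, convexity, \eqref{FF}$_2$ and \eqref{AA}$_2$ give
\begin{align*}
F(y,Dw(y))&\ge F(y,z)+A(y,z)\cdot(Dw(y)-z)\\
&\ge F(x,z)+A(x,z)\cdot(Dw(y)-z)-\tilde L\eps^\alpha N(x)^{q-1}\big(2N(x)+|Dw(y)|\big)\,.
\end{align*}
Multiply by $\phi_\eps(x-y)$ and integrate in $y$. The term containing $A(x,z)$ disappears, and
\[
F(x,Dw_\eps(x))\le\big(F(\cdot,Dw)*\phi_\eps\big)(x)+3\tilde L\eps^\alpha N(x)^q\,.
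\]
The first term on the right converges to $F(\cdot,Dw)$ in $L^1(B)$. Moreover $\|N\|_{L^p(B)}\le C$ and $\|N\|_{L^\infty(B)}\le C\eps^{-n/p}$, with $C$ independent of $\eps$. By \eqref{pq},
\[
\eps^\alpha\int_BN^q\dx\le C^q\eps^{\alpha-n(q-p)/p}\to0\,.
\]
Thus $\limsup_{\eps\to0}\FF(w_\eps,B)\le\FF(w,B)$. On the other hand $w_\eps\in W^{1,q}(B)$ and $w_\eps\to w$ in $W^{1,p}(B)$, so $\FF(w,B)\le\FR(w,B)\le\liminf_{\eps\to0}\FF(w_\eps,B)$.
\end{proof}

\section{A priori Lipschitz estimates}\label{seclip}

This section is the core of the paper. Here $A$ can be any continuous vector field satisfying \eqref{AA}; it need not be differentiable, nor a gradient.

\begin{proposition}\label{apriori}
Let $\rr\le1$ and let $u\in C^1(B_\rr)$ be a weak solution of $\diver A(x,Du)=0$, where $A$ is continuous and satisfies \eqref{AA} on $B_\rr\times\R^n$. Let $\beta\in(0,\alpha)$ be such that
\begin{equation}\label{sigma}
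\sigma:=p-\frac{n(q-p)}\beta>0\,.
\end{equation}
Then, with $c\equiv c(n,p,q,\alpha,\beta,\tilde L)$,
\begin{equation}\label{lip}
\sup_{x\in B_\rr}\,\dist(x,\partial B_\rr)^n|Du(x)|^\sigma\le c\int_{B_\rr}(|Du|^p+1)\dx\,.
\end{equation}
\end{proposition}

Under \eqref{pq}, condition \eqref{sigma} holds for all $\beta$ close to $\alpha$. The proof occupies the rest of the section.

\subsection{The normalized equation}\label{secnorm}
Let $\Lambda\ge1$, and let $a\colon\BB_1\times\overline{\BB_1}\to\R^n$ be a continuous vector field such that
\begin{equation}\label{aa}
\begin{cases}
\,|a(x,z)|\le\Lambda\,,\qquad|a(x,z)-a(y,z)|\le\Lambda|x-y|^\alpha\\[1mm]
\,|z_1-z_0|^d\le(a(x,z_1)-a(x,z_0))\cdot(z_1-z_0)\,.
\end{cases}
\end{equation}
Let $v\in C^1(\overline{\BB_1})$ satisfy
\begin{equation}\label{veq}
|Dv|\le1\,,\qquad\diver a(x,Dv)=0\quad\text{weakly in }\BB_1\,.
\end{equation}
Since $a$ is bounded, compactly supported Lipschitz test functions are admissible. Fix a unit vector $e$. For $0<h\le1/4$ and $|x|\le1-h$ define
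\[
v_h(x):=\frac{v(x+he)-v(x)}h\,,\qquad m(h):=\max_{|x|\le1-h}\big(v_h(x)-4|x|\big)\,.
\]
Note that
\begin{equation}\label{trivial}
|v_h|\le1\,,\qquad|Dv_h|\le2/h\,,\qquad m(h)\ge v_h(0)\ge-1\,.
\end{equation}

\subsection{Halving the step}

\begin{lemma}\label{halving}
Under \eqref{aa} and \eqref{veq}, for $0<h\le1/8$ we have
\[
m(h)\le m(2h)+c(n)\,(\Lambda h^\alpha)^{1/d}\log(1/h)\,.
\]
\end{lemma}

\begin{proof}
Put $\eps:=(\Lambda h^\alpha)^{1/d}$, so that $\eps\ge h$, and
\[
w(x):=\big(v_h(x)-4|x|-m(2h)-2h\big)_+\,,\qquad T:=\max w\,.
\]
By \eqref{trivial}, $w$ vanishes for $1/2\le|x|\le1-h$. We extend it by zero to $\R^n$, where it is Lipschitz with constant $2/h+4\le3/h$. As $m(h)\le m(2h)+2h+T$, it suffices to show that $T\le c(n)\eps\log(1/h)$. Let $s\ge2$ be an exponent to be chosen at the end.

\emph{Step 1: Disjoint translates.} For $|x|\le1/2$, the identity $v_h(x)+v_h(x+he)=2v_{2h}(x)$ gives
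\begin{align*}
\big(v_h(x)-4|x|\big)+\big(v_h(x+he)-4|x+he|\big)&\le2\big(v_{2h}(x)-4|x|\big)+4h\\
&\le2\big(m(2h)+2h\big)\,.
\end{align*}
Hence $w(x+he)=0$ whenever $w(x)>0$. It follows that
\begin{equation}\label{poinc}
\int_{\R^n}w^s\dx\le\int_{\R^n}|w^s(x+he)-w^s(x)|\dx\le sh\int_{\R^n}w^{s-1}|Dw|\dx\,.
\end{equation}

\emph{Step 2: Testing the equation.} Write $z_0:=Dv(x)$ and $z_1:=Dv(x+he)$. Testing \eqref{veq} with $w^s(\cdot-he)-w^s$, which is supported in $\overline{\BB_{5/8}}$, we obtain
\[
\int_{\BB_{1/2}}w^{s-1}\big(a(x+he,z_1)-a(x,z_0)\big)\cdot Dw\dx=0\,.
\]
Almost everywhere on $\{w>0\}$ we have $hDw=z_1-z_0-4hx/|x|$. There \eqref{aa} and $|z_1-z_0|\le2$ give
\begin{align*}
\big(a(x+he,z_1)-a(x,z_0)\big)\cdot hDw&\ge\big(a(x,z_1)-a(x,z_0)\big)\cdot(z_1-z_0)-2\Lambda h^\alpha-8\Lambda h\\
&\ge|z_1-z_0|^d-10\,\eps^d\,.
\end{align*}
Therefore
\[
\int_{\BB_{1/2}}w^{s-1}|z_1-z_0|^d\dx\le10\,\eps^d\int_{\BB_{1/2}}w^{s-1}\dx\,.
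\]
Now apply H\"older's inequality for the measure $w^{s-1}\dx$. Since $10^{1/d}\le4$ and $h|Dw|\le|z_1-z_0|+4\eps$, we get
\begin{equation}\label{energy}
h\int_{\R^n}w^{s-1}|Dw|\dx\le8\eps\int_{\R^n}w^{s-1}\dx\,.
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{poinc} and \eqref{energy}, $\int w^s\dx\le8s\eps\int w^{s-1}\dx$. As $w$ is supported in $\BB_1$, H\"older's inequality yields
\[
\|w\|_{L^s(\R^n)}\le8s\eps\,|\BB_1|^{1/s}\,.
\]
If $T\le h$ there is nothing to prove. Otherwise, by the Lipschitz bound, $w\ge T/2$ on a ball of radius $Th/6\ge h^3$, so that
\[
\|w\|_{L^s(\R^n)}\ge\frac T2\,h^{3n/s}\,|\BB_1|^{1/s}\,.
\]
Choose $s:=3n\log_2(1/h)$. Then $h^{3n/s}=1/2$, and the last two displays give $T\le32s\eps$.
\end{proof}

\subsection{A lower bound for the energy}

\begin{lemma}\label{lower}
Assume \eqref{aa} and \eqref{veq}. Let $\beta\in(0,\alpha)$, and suppose that $|Dv(0)|\ge\kappa$ for some $\kappa\in(0,1]$. Then
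\[
\Lambda^{-n/\beta}\le c\int_{\BB_1}|Dv|^p\dx\,,\qquad c\equiv c(n,p,\alpha,\beta,\kappa)\,.
\]
\end{lemma}

\begin{proof}
Take $e:=Dv(0)/|Dv(0)|$. For $r\in(0,1/4]$ let $h_j:=2^{-j}r$. Since $h^{\alpha/d}\log(1/h)\le ch^{\beta/d}$ on $(0,1)$, Lemma \ref{halving} gives
\[
v_{h_k}(0)\le m(h_k)\le m(r)+c\sum_{j=1}^k(\Lambda h_j^\beta)^{1/d}\le m(r)+\tilde c\,(\Lambda r^\beta)^{1/d}\,,
\]
where $\tilde c\equiv\tilde c(n,p,\alpha,\beta)$. The left-hand side tends to $|Dv(0)|\ge\kappa$ as $k\to\infty$. Choose
\[
r:=\delta\Lambda^{-1/\beta}\,,\qquad\delta:=\min\big\{1/4,\,(\kappa/(2\tilde c))^{d/\beta}\big\}\,.
\]
Then $m(r)\ge\kappa/2$. A point $x_1$ realizing $m(r)$ thus has $v_r(x_1)\ge\kappa/2$ and $|x_1|\le1/4$. By \eqref{trivial}, $v_r\ge\kappa/4$ on $B_{\kappa r/8}(x_1)\subset\BB_{1/2}$. Since $v_r(x)=\int_0^1Dv(x+tre)\cdot e\dt$, Jensen's inequality gives
\[
(\kappa/4)^p\,|B_{\kappa r/8}|\le\int_{\BB_{1/2}}|v_r|^p\dx\le\int_{\BB_1}|Dv|^p\dx\,,
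\]
and the choice of $r$ turns this into the assertion.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}
Arguing on smaller concentric balls and letting their radii increase to $\rr$, we may assume that $u\in C^1(\overline{B_\rr})$. The supremum in \eqref{lip} is then attained at some $\bar x\in B_\rr$. If $|Du(\bar x)|\le1$, it is at most $\rr^n$ and \eqref{lip} holds. Otherwise put
\[
r:=\dist(\bar x,\partial B_\rr)/2\le1\,,\qquad M:=2^{n/\sigma}|Du(\bar x)|\ge1\,,
\]
so that the supremum equals $r^nM^\sigma$. Points of $B_r(\bar x)$ lie at distance at least $r$ from $\partial B_\rr$, hence $|Du|\le M$ on $B_r(\bar x)$. Define
\[
v(x):=\frac{u(\bar x+rx)}{Mr}\,,\qquad a(x,z):=3^{d-p}\tilde LM^{1-p}A(\bar x+rx,Mz)\,.
\]
Then \eqref{veq} holds, and $|Dv(0)|=2^{-n/\sigma}$. For $|z_0|,|z_1|\le1$ we have $1+|Mz_0|\le2M$ and $1+|Mz_0|+|Mz_1|\le3M$. As $p\le d$ and $r\le1$, conditions \eqref{AA} imply \eqref{aa} with
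\[
\Lambda:=3^{d-p}2^{q-1}\tilde L^2M^{q-p}\,.
\]
Lemma \ref{lower}, with $\kappa=2^{-n/\sigma}$, now gives
\[
M^{-n(q-p)/\beta}\le\frac c{r^nM^p}\int_{B_r(\bar x)}|Du|^p\dx\,.
\]
By \eqref{sigma} this means $r^nM^\sigma\le c\int_{B_r(\bar x)}|Du|^p\dx$, and \eqref{lip} follows.\qed

\section{Proof of Theorem \ref{main}}

\subsection{The two notions of minimizer agree}
Let $u$ be a minimizer of either functional. By \eqref{order}, $\FF(u,B')<\infty$ for all balls $B'\Subset\Omega$. Let $B\Subset\Omega$ be a ball and let $w\in u+W^{1,p}_0(B)$, extended by $u$ outside $B$. Then $\FR(w,B)=\FF(w,B)$: this follows from Lemma \ref{nogap} if $\FF(w,B)<\infty$, and from \eqref{order} otherwise. Moreover, any $w\in u+W^{1,1}_0(B)$ with $\FF(w,B)<\infty$ lies in $u+W^{1,p}_0(B)$, because $w-u$ has zero trace and gradient in $L^p$. The two minimality conditions in Definition \ref{defmin} are therefore equivalent.

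\subsection{Approximation}
Let $u$ be a minimizer, and let $B\Subset\Omega$ be a ball of radius at most $1$. We show that $u$ is locally Lipschitz in $B$. Lemma \ref{nogap} provides $w_j\in C^\infty(\overline B)$ such that $w_j\to u$ in $W^{1,p}(B)$ and $\FF(w_j,B)\to\FF(u,B)$. Let $M_j:=j+\|Dw_j\|_{L^\infty(B)}$. By the direct method, $\int_BF_{M_j}(x,Dw)\dx$ has a minimizer $u_j$ in $w_j+W^{1,p}_0(B)$. Lemma \ref{trunc}(i) gives
\begin{equation}\label{enbound}
\int_B|Du_j|^p\dx\le\int_BF_{M_j}(x,Du_j)\dx\le\int_BF_{M_j}(x,Dw_j)\dx=\FF(w_j,B)\to\FF(u,B)\,.
\end{equation}
Along a subsequence, $u_j$ converges weakly in $W^{1,p}(B)$ to some $\bar u\in u+W^{1,p}_0(B)$.

Each $u_j$ solves $\diver A_{M_j}(x,Du_j)=0$, so $u_j\in C^1(B)$ by Lemma \ref{trunc}(iii) and Theorem \ref{classical}. By Lemma \ref{trunc}(ii) and \eqref{pq}, Proposition \ref{apriori} applies with constants independent of $j$. In view of \eqref{enbound}, $\{Du_j\}$ is bounded in $L^\infty(B'')$ for each ball $B''\Subset B$. Thus $\bar u$ is locally Lipschitz in $B$. Also, $F_{M_j}(x,Du_j)=F(x,Du_j)$ on $B''$ for large $j$, so lower semicontinuity and \eqref{enbound} give
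\[
\FF(\bar u,B'')\le\liminf_j\FF(u_j,B'')\le\FF(u,B)\,.
\]
Letting $B''$ increase to $B$, we find $\FF(\bar u,B)\le\FF(u,B)$. Since $u$ is a minimizer and $F(x,\cdot)$ is strictly convex, $\bar u=u$.

\subsection{Proof of Theorem \ref{main} completed}
Being a locally Lipschitz minimizer of $\FF$, the function $u$ is a weak solution of $\diver A(x,Du)=0$ in $\Omega$. By Lemma \ref{trunc}(i), on every ball $B\Subset\Omega$ it also solves
\begin{equation}\label{eqM}
\diver A_M(x,Du)=0\qquad\text{whenever }M\ge\max\big\{1,\|Du\|_{L^\infty(B)}\big\}\,.
\end{equation}
In particular $u\in C^1(\Omega)$, by Theorem \ref{classical}.

\smallskip
\emph{Proof of \eqref{m1}.} The assumption on $\bb$ says that $1/\bb<p-n(q-p)/\alpha$. We can therefore fix $\beta\in(0,\alpha)$ so that $\sigma\ge1/\bb$ in \eqref{sigma}. Proposition \ref{apriori}, applied to $u$ itself, gives for every $\theta\in(0,1)$
\begin{equation}\label{liptheta}
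\|Du\|_{L^\infty(B_{\theta\rr})}\le\frac c{(1-\theta)^{n\bb}}\Big(\fint_{B_\rr}|Du|^p\dx+1\Big)^{\bb}\,,
\end{equation}
with $c\equiv c(n,p,q,\alpha,L,\bb)$. Taking $\theta=1/2$ and using \eqref{order}, we obtain \eqref{m1}.

\smallskip
\emph{Proof of \eqref{m2}.} Fix an admissible $\bb\equiv\bb(n,p,q,\alpha)$ and let $\bar\theta:=(1+\theta)/2$. By \eqref{liptheta} and \eqref{order}, $|Du|\le M$ on $B_{\bar\theta\rr}$, where $M\ge1$ depends only on $n,p,q,\alpha,L,\theta,\rr$ and $\FR(u,B_\rr)$. Now apply Theorem \ref{classical} to \eqref{eqM} on $B_{\bar\theta\rr}$, with $L_0=cM^{q-p}$ as in Lemma \ref{trunc}(iii).

\smallskip
\emph{Proof of \eqref{m3}.} Estimates \eqref{liptheta} and \eqref{m2}, with $\bar\theta$ in place of $\theta$, bound $\|Du\|_{L^\infty(B_{\bar\theta\rr})}+[Du]_{0,\alpha_*;B_{\bar\theta\rr}}$ in terms of the same quantities. Proposition \ref{schauder}, with $R=\bar\theta\rr$ and $R'=\theta\rr$, then gives \eqref{m3}.\qed

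\begin{thebibliography}{99}

\bibitem{Ant} C.~A. Antonini, Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type. arXiv:2601.07140.

\bibitem{BS} P. Bella, M. Sch\"affner, Lipschitz bounds for integral functionals with $(p,q)$-growth conditions. \emph{Adv. Calc. Var.} 17 (2024); arXiv:2202.12999.

\bibitem{BBCLM} M. Borowski, P. Bousquet, I. Chlebicka, B. Lledos, B. Miasojedow, Discarding Lavrentiev's gap in non-autonomous and non-convex variational problems. arXiv:2410.14995.

\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case. \emph{Adv. Math.} 338 (2018), 782--846.

\bibitem{Cam} S. Campanato, Equazioni ellittiche del II ordine e spazi $\mathfrak L^{(2,\lambda)}$. \emph{Ann. Mat. Pura Appl.} (4) 69 (1965), 321--381.

\bibitem{DF} C. De Filippis, Sketches of nonuniformly elliptic Schauder theory. arXiv:2509.11205.

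\bibitem{DM23} C. De Filippis, G. Mingione, Nonuniformly elliptic Schauder theory. \emph{Invent. Math.} 234 (2023), 1109--1196.

\bibitem{DM25} C. De Filippis, G. Mingione, The sharp growth rate in nonuniformly elliptic Schauder theory. \emph{Duke Math. J.} 174 (2025); arXiv:2401.07160.

\bibitem{DMs} C. De Filippis, G. Mingione, Nonuniform ellipticity in variational problems and regularity. arXiv:2509.14114.

\bibitem{Dom} A. Domokos, Differentiability of solutions for the non-degenerate $p$-Laplacian in the Heisenberg group. \emph{J. Differential Equations} 204 (2004), 439--470.

\bibitem{ELM} L. Esposito, F. Leonetti, G. Mingione, Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004), 5--55.

\bibitem{FMM} I. Fonseca, J. Mal\'y, G. Mingione, Scalar minimizers with fractal singular sets. \emph{Arch. Ration. Mech. Anal.} 172 (2004), 295--307.

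\bibitem{GG} M. Giaquinta, E. Giusti, Global $C^{1,\alpha}$-regularity for second order quasilinear elliptic equations in divergence form. \emph{J. Reine Angew. Math.} 351 (1984), 55--65.

\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}. World Scientific, 2003.

\bibitem{Ha} P. H\"ast\"o, A fundamental condition for harmonic analysis in anisotropic generalized Orlicz spaces. \emph{J. Geom. Anal.} 33 (2023).

\bibitem{HO} P. H\"ast\"o, J. Ok, Optimal approximation results for non-standard growth functionals in the super-dimensional case. arXiv:2611.15428.

\bibitem{HS} J. Hirsch, M. Sch\"affner, Growth conditions and regularity, an optimal local boundedness result. \emph{Commun. Contemp. Math.} 23 (2021); arXiv:1911.12822.

\bibitem{IL} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990), 26--78.

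\bibitem{Lie} G.~M. Lieberman, The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations. \emph{Comm. Partial Differential Equations} 16 (1991), 311--361.

\bibitem{Man} J.~J. Manfredi, Regularity for minima of functionals with $p$-growth. \emph{J. Differential Equations} 76 (1988), 203--212.

\bibitem{Ma86} P. Marcellini, On the definition and the lower semicontinuity of certain quasiconvex integrals. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986), 391--409.

\bibitem{Ma91} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions. \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{Mar} A. Marchaud, Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables r\'eelles. \emph{J. Math. Pures Appl.} (9) 6 (1927), 337--425.

\bibitem{Sch} R. Schoen, Analytic aspects of the harmonic map problem. In: \emph{Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 321--358.

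\bibitem{Zh} V.~V. Zhikov, On Lavrentiev's phenomenon. \emph{Russian J. Math. Phys.} 3 (1995), 249--269.

\end{thebibliography}

\end{document}
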